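\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\He}{H_n(0)}
\newcommand{\End}{\operatorname{End}}

\title[Direct summands of interval modules]
{Direct summands of weak Bruhat interval modules of the 0-Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The indecomposable 0-Hecke modules attached to quasisymmetric Schur functions are examples of weak Bruhat interval modules. We show that every weak Bruhat interval can be relabeled so that all direct summands of its module correspond to unions of descent classes. From this we obtain the decomposition into indecomposables for all intervals built from indecomposable ones by disjoint unions and ordinal sums, including all separable intervals.
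\end{abstract}

\maketitle

\section{Introduction}

The representation theory of the 0-Hecke algebra $\He$ goes back to Norton \cite{Nor}. She decomposed the regular module into one indecomposable summand for each descent class of the symmetric group. Later, the quasisymmetric characteristic identified the Grothendieck ring of the 0-Hecke algebras with the ring of quasisymmetric functions \cite{DKLT}. This led to the construction of tableau modules for the dual immaculate functions \cite{BBSSZ}, the quasisymmetric Schur functions \cite{TvW} and the extended Schur functions \cite{Sea}. In each case indecomposability needed its own argument. For the summands of the modules of Tewari and van Willigenburg it was proved by K\"onig \cite{Koe}, who also observed that it fails for skew shapes.

Jung, Kim, Lee and Oh \cite{JKLO} attached a module to every interval of the weak Bruhat order and showed that all of these indecomposable modules arise in this way. Their modules are the poset modules of Duchamp, Hivert and Thibon \cite{DHT} that belong to regular posets. The results above thus become instances of a single question: how does an interval module decompose? Interval modules were classified up to isomorphism by Yang and Yu \cite{YY}. Results on their indecomposability are available for special families, such as submodules and quotients of indecomposable projectives \cite{BS}, modules of skew shapes \cite{KLO} and certain descent intervals \cite{CNO}.

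This article deals with arbitrary intervals. Our main result extends Norton's description to all of them: after a relabeling which does not change the module, every direct summand corresponds to a union of descent classes (Theorem~\ref{thm:classes}). The statement is false without the relabeling. We then ask when a module splits according to the relative order of two letters. This forces the poset to contain two ribbons ending in these letters (Theorem~\ref{thm:arms}). Conversely, two ribbons joined by any further relations which keep the poset regular and the two letters incomparable always give a splitting (Theorem~\ref{thm:halves}).

As a consequence we obtain an indecomposability criterion and the full decomposition for every interval whose poset is built by disjoint unions and ordinal sums from posets with indecomposable module (Theorem~\ref{thm:sp}). This covers all separable intervals, and K\"onig's modules may be used as building blocks. We do not obtain a necessary and sufficient criterion for all intervals. Example~\ref{exa:prime} shows what else can happen.

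Section~\ref{sec:background} collects the background. In Section~\ref{sec:classes} we prove the main result by moving nonzero matrix entries of an endomorphism through the interval. Section~\ref{sec:support} determines which letters an endomorphism has to move. Splittings along two letters are studied in Section~\ref{sec:split}, and the decomposition theorem follows in Section~\ref{sec:decomposition}.

\section{Background}\label{sec:background}

We work over $\C$, although the field plays no role.

\subsection{Words and posets}

A \emph{letter} is an integer. A \emph{word} $w=w_1\cdots w_n$ is a sequence of distinct letters. It has a \emph{descent} at $i$ if $w_i>w_{i+1}$ and an \emph{ascent} at $i$ otherwise. We write $w^i$ for the word obtained by interchanging $w_i$ and $w_{i+1}$. A \emph{factor} is a subword in consecutive positions.

The words on a fixed set of letters carry two partial orders \cite{BB}. The \emph{weak order} is containment of the sets of inverted pairs of letters, and it is a lattice. In the \emph{Bruhat order}, $s\le t$ if for all $i$ and $c$ the word $t_1\cdots t_i$ has at least as many letters $\ge c$ as $s_1\cdots s_i$. It refines the weak order and is preserved by sorting two adjacent positions decreasingly.

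All posets $P$ have letters as elements. We denote their order by $\prec$. The words \emph{below}, \emph{above}, \emph{minimal} and \emph{maximal} refer to $\prec$, whereas \emph{smaller} and \emph{larger} refer to the integers. Subsets carry the induced order. Let $L(P)$ be the set of linear extensions of $P$, written as words. Any two of them are joined within $L(P)$ by a sequence of steps $w\mapsto w^i$ which only interchanges pairs of letters on whose order the two words disagree. Every convex subset of $P$ is a factor of some linear extension.

The poset $P$ is \emph{regular} if for all letters $c<d<e$
\begin{align*}
c\prec e &\implies c\prec d \text{ or } d\prec e, &
e\prec c &\implies d\prec c \text{ or } e\prec d.
\end{align*}
Subposets of regular posets are regular.

\begin{thm}[{\cite[Theorem 6.8]{BW}}]
The intervals of the weak order are exactly the sets $L(P)$ with $P$ regular.
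\end{thm}

For regular $P$ we write $L(P)=[\sigma,\rho]$, or $[\sigma_P,\rho_P]$ if necessary. Two incomparable letters appear in increasing order in $\sigma$ and in decreasing order in $\rho$.

A poset on the letters $c_1<\dots<c_n$ is a \emph{ribbon} if its Hasse diagram is the path $c_1,\dots,c_n$ with some orientation. The sets $L(P)$ for ribbons $P$ are the \emph{descent classes}. So two words lie in the same descent class if and only if they agree on the order of $c_j$ and $c_{j+1}$ for all $j$.

A subset $Q\subseteq P$ is \emph{autonomous} if each letter outside $Q$ is below all of $Q$, above all of $Q$ or incomparable with all of $Q$. We write $A\sqcup B$ for a disjoint union. In an \emph{ordinal sum} $A\oplus B$ all of $A$ lies below all of $B$. Neither notation says anything about the sizes of the letters.

\subsection{Interval modules}

The algebra $\He$ is generated by idempotents $\pi_1,\dots,\pi_{n-1}$ subject to the braid relations. If $P$ has $n$ letters, the vector space $M_P$ with basis $L(P)$ is an $\He$-module \cite{DHT,KLO} via
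\[
\pi_i w=\begin{cases}
w & \text{if } w_i>w_{i+1},\\
w^i & \text{if $w_i<w_{i+1}$ and these letters are incomparable},\\
0 & \text{if $w_i<w_{i+1}$ and $w_i\prec w_{i+1}$}.
\end{cases}
\]
For regular $P$ it is generated by $\sigma$. After inverting all permutations, these are the \emph{weak Bruhat interval modules} of \cite{JKLO}. The modules of ribbons are the indecomposable projective modules \cite{Nor,BS}.

For $c<d$, the words in which $d$ precedes $c$ span a submodule. Hence adding the relation $d\prec c$ to $P$ yields a submodule of $M_P$, and adding $c\prec d$ yields a quotient.

Call two letters \emph{close} if they are incomparable or one covers the other. Letters which are not close are never adjacent in a linear extension. If they are moreover consecutive in size, exchanging their names does not change the module and maps intervals to intervals; see also \cite{KLO,CNO}. A \emph{relabeling} is a sequence of such exchanges. Let $\vartriangleleft$ be the partial order generated by the close pairs $c<d$. Then the relabelings of $P$ correspond to the linear extensions of $\vartriangleleft$.

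\subsection{Operations on endomorphisms}

For $f\in\End(M_P)$ we write
\[
f(s)=\sum_{t\in L(P)} m(s,t)\,t,\qquad \chi_f(s)=m(s,s),
\]
and $s\to t$ if $m(s,t)\neq0$. The following four constructions are checked directly from the definition of the action. The last two are twists of the kind studied in \cite{JKLO}.

\emph{Restriction.} Fix a range of positions. Fix the entries of $s$ outside this range, and likewise those of $t$. Let $W$ and $W'$ be the remaining sets of letters. Then the $m(s,t)$ are the matrix entries of a homomorphism $M_W\to M_{W'}$. In particular, if $W$ is a factor of $w\in L(P)$, fixing the other entries of $w$ in both $s$ and $t$ restricts $f$ to an endomorphism of $M_W$.

\emph{Extension.} Let $Q\subseteq P$ be autonomous and consist of consecutive letters. An endomorphism of $M_Q$ extends to $M_P$ by acting on the subword on $Q$ and leaving all other letters in place.

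\emph{Mirror image.} Reversing all words and negating all letters turns $f$ into an endomorphism of the module of the resulting poset.

\emph{Duality.} Let $w^r$ denote the reverse of $w$. The numbers
\[
m^*(t^r,s^r)=\operatorname{sgn}(s)\operatorname{sgn}(t)\,m(s,t)
\]
are the entries of an endomorphism $f^*$ of the module of the opposite poset. This is seen by transposing the matrices of the $1-\pi_i$.

\section{Direct summands and descent classes}\label{sec:classes}

From now on $P$ is regular and $f\in\End(M_P)$. We begin with three rules for producing nonzero entries. The first one is the argument of \cite[Lemma 4.1]{Koe}, which goes back to \cite{TvW}. Pushing a term of $f(s)$ forward by suitable $\pi_i$ is also the method of \cite{Koe}.

\begin{lem}\label{lem:rules}
Let $s\to t$.
\begin{enumerate}
\item If $s$ has a descent at $i$, then so has $t$.
\item If $t$ has an ascent of incomparable letters at $i$, then $s\to t^i$ or $s^i\to t^i$.
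\item If $s$ has a descent of incomparable letters at $i$, then $s^i\to t$ or $s^i\to t^i$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $f(s)=\pi_if(s)$, and the image of $\pi_i$ is spanned by words with a descent at $i$. In (2) the coefficient of $t^i$ in $f(\pi_is)=\pi_if(s)$ is $m(s,t)+m(s,t^i)$. If $m(s,t^i)=0$, this is nonzero. As $s$ has an ascent at $i$ by (1), we then have $\pi_is=s^i\to t^i$. Part (3) is dual to (2).
\end{proof}

\begin{lem}\label{lem:triangular}
If $s\to t$, then $s\le t$ in Bruhat order. Thus $f\mapsto\chi_f$ is an algebra homomorphism from $\End(M_P)$ to the functions on $L(P)$, and its kernel is nilpotent.
\end{lem}

\begin{proof}
The first claim holds for $s=\sigma$. It passes from $s$ to $\pi_is$ because sorting preserves the Bruhat order. So all endomorphisms are simultaneously triangular.
\end{proof}

Let $N$ be a direct summand of $M_P$ and $e$ a projection onto $N$. We call $C_N=\{w\mid\chi_e(w)=1\}$ the \emph{set of words} of $N$. The $e(w)$ with $w\in C_N$ form a triangular basis of $N$. Hence $C_N$ does not depend on $e$, and $N$ has one composition factor for each $w\in C_N$, on which $\pi_i$ acts as $1$ if $w$ has a descent at $i$ and as $0$ otherwise. A decomposition of $M_P$ gives a partition of $L(P)$ into such sets.

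\begin{defi}
A pair $(a,b)$ of incomparable letters $a<b$ is \emph{critical} if there are $f\in\End(M_P)$ and $w\in L(P)$ with $w_iw_{i+1}=ab$ and $\chi_f(w)\ne\chi_f(w^i)$. We say that $f$ and $w$ \emph{witness} the pair.
\end{defi}

In this situation $f(w^i)=\pi_if(w)$ gives
\begin{equation}\label{eq:edge}
m(w,w^i)=\chi_f(w^i)-\chi_f(w)\neq 0 .
\end{equation}
Joining two linear extensions by interchanges, we see that
\begin{equation}\label{eq:depend}
\text{$\chi_f(w)$ only depends on the order of the critical pairs in $w$.}
\end{equation}
By Lemma~\ref{lem:triangular}, $M_P$ is indecomposable if and only if $P$ has no critical pair. The next result is the key to the main theorem.

\begin{prop}\label{prop:between}
Let $(a,b)$ be critical and $a<y<b$. Then $y$ is close to neither $a$ nor $b$.
\end{prop}

\begin{proof}
Let $f$ and $w$ witness $(a,b)$. By duality we may assume $w=\cdots y\,u\,ab\cdots$ for a word $u$. Let $X$ be the set of letters of $u$ below both $a$ and $b$, and let $Y$ be the set of letters of $u$ above $y$. It suffices to show $X\cap Y\neq\emptyset$. We use induction on the length of $u$. So we may assume that every letter of $u$ between $a$ and $b$ in size lies in $X$.

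Suppose that $X\cap Y=\emptyset$. Call a letter of $uab$ \emph{small} if it is smaller than $y$ and \emph{large} otherwise, and call this its \emph{type}. We first derive two facts from regularity.

\smallskip
(i) \emph{If a small letter $d$ and a large letter $z$ are comparable, the lower one lies in $X$ and the upper one lies above $y$.}

Let $d\prec z$. Since $y$ precedes $d$ in $w$, regularity gives $y\prec z$. Then $z\ge b$, as otherwise $z\in X\cap Y$. Since $b$ is below no letter of $u$, we get $d\prec b$. If $d>a$ then $d\in X$ by assumption. Otherwise $d<a<b$ and regularity gives $d\prec a$. Now let $z\prec d$. In the same way we get $y\prec d$, then $d\le a$, then $z\prec a$ and finally $z\in X$.

\smallskip
(ii) \emph{If $x\in X$ and $e\in Y$ have the same type, then $x\prec e$.}

For small letters apply regularity to $x<e<b$ or to $e<x<y$. For large letters apply it to $a<e<x$ or to $y<x<e$. The alternatives to $x\prec e$ are $e\prec b$, $e\prec a$ or $y\prec x$. In view of (i), each of them contradicts $X\cap Y=\emptyset$.

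\smallskip
A \emph{configuration} consists of words $s\to t$ which have, in the same positions, factors
\[
\eta\,v\,\alpha \ \text{ in } s \qquad\text{and}\qquad \eta'\,v\,\beta \ \text{ in } t .
\]
Here $v$ is a word in letters of $u$, $\alpha$ is small, $\beta$ is large, $\eta$ is $y$ or large, and $\eta'$ is $y$ or small. By \eqref{eq:edge} the factors $yua$ and $yub$ give a configuration. Consider one for which $v$ is as short as possible. Since $\eta>\alpha$ and $\eta'<\beta$, Lemma~\ref{lem:rules}(1) shows that $v$ is not empty.

\emph{The last letter $e$ of $v$ lies in $X$.} Assume not. If $e$ is small, $e\beta$ is an ascent of incomparable letters by (i), and we apply Lemma~\ref{lem:rules}(2). If $e$ is large, $e\alpha$ is a descent of incomparable letters, and we apply Lemma~\ref{lem:rules}(3). In all outcomes the former position of $e$ carries a small letter in the first word and a large one in the second. This is a shorter configuration.

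\emph{The first letter $e$ of $v$ lies in $Y$.} Assume not. If $e$ is large, apply Lemma~\ref{lem:rules}(2) to $\eta'e$. If $e$ is small, apply Lemma~\ref{lem:rules}(3) to $\eta e$. The letters are incomparable by (i). The former position of $e$ then carries $y$ or a large letter in the first word, and $y$ or a small letter in the second. Again this is a shorter configuration.

\emph{Adjacent incomparable letters of $v$ of different types may be interchanged.} Indeed, Lemma~\ref{lem:rules}(2) or (3) applies to them. Either it interchanges them in both words, or it leaves them increasing in the first word and decreasing in the second. In the latter case the first of the two positions ends a shorter configuration. So we obtain another shortest configuration.

Let $x\in X$ be the last letter of $v$ and $x'$ the first letter of $v$ of the same type as $x$. By (ii) we have $x'\notin Y$. By (i), $x'$ is incomparable with all earlier letters of $v$. Moving $x'$ to the front gives a shortest configuration whose first letter is not in $Y$, a contradiction.
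\end{proof}

We can now prove the main result. Note that a relabeling preserves the critical pairs, as it does not change the module or its basis.

\begin{thm}\label{thm:classes}
Every regular poset has a relabeling $P$ in which each critical pair consists of consecutive letters. For this relabeling, the set of words of every direct summand of $M_P$ is a union of sets $L(P)\cap D$ with $D$ a descent class.
\end{thm}

\begin{proof}
Let the letters be $1,\dots,n$. Choose a relabeling in which as many critical pairs as possible are consecutive. Suppose that $(a,b)$ is critical with $b>a+1$. Let $a_0\le a$ be smallest such that $(c,c+1)$ is critical for all $a_0\le c<a$.

By Proposition~\ref{prop:between} the element labeled $a+1$ can exchange its label with $a$. If $a_0<a$, it then lies between the letters of the preceding critical pair, and the proposition applies again. In this way its label moves past all of $a_0,\dots,a$. We do the same with $a+2,\dots,b-1$ in turn. Afterwards the pair $(a,b)$ has become consecutive. The only consecutive pairs that were separated are $(a_0-1,a_0)$, $(a,a+1)$ and $(b-1,b)$. The first is not critical by the choice of $a_0$, and the other two are comparable. This contradicts the choice of the relabeling.

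The second statement follows from \eqref{eq:depend}.
\end{proof}

We call a relabeling as in Theorem~\ref{thm:classes} \emph{adapted}.

\begin{cor}
Let $P$ be adapted and let $d$ be the number of incomparable pairs of consecutive letters. Then $M_P$ has at most $2^d$ indecomposable summands. Each of them has the same composition factors as a direct sum of interval modules.
\end{cor}

\begin{proof}
At most $2^d$ descent classes meet $L(P)$, and each nonempty intersection is an interval.
\end{proof}

\begin{exa}
The interval $\{3124,3142\}$ lies in a single descent class. The letters $2$ and $3$ are not close, and exchanging them gives $\{2134,2143\}$. The module of this interval is the direct sum of the lines spanned by $2143$ and $2134-2143$. So the relabeling in Theorem~\ref{thm:classes} cannot be omitted.
\end{exa}

\section{The support of an endomorphism}\label{sec:support}

Cut $\sigma$ after position $i$ whenever all $t$ with $\sigma\to t$ have the same set of first $i$ letters as $\sigma$. We call the resulting sets of letters the \emph{$\sigma$-segments} of $f$. Likewise, cut $\rho$ after position $i$ whenever all $s$ with $s\to\rho$ have the same set of first $i$ letters as $\rho$. This defines the \emph{$\rho$-segments}.

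\begin{prop}\label{prop:segments}
The $\sigma$-segments and the $\rho$-segments of $f$ coincide, and they are autonomous. A critical pair witnessed by $f$ lies in a single segment.
\end{prop}

\begin{proof}
Consider a cut of $\sigma$. Let $S$ be the set of letters before it and $T$ the set of letters after it. Let $\varphi_w(j)$ be the number of letters of $T$ in $w_1\cdots w_j$. We claim that
\begin{equation}\label{eq:lag}
s\to t\implies \varphi_t(j)\le\varphi_s(j)\text{ for all }j.
\end{equation}
This is clear for $s=\sigma$. Assume it for $s$ and let $\pi_is=s^i$. The letters $s_i,s_{i+1}$ have the same order in $\sigma$, so $s_i\in T$ implies $s_{i+1}\in T$. Hence
\[
\varphi_{s^i}(i)=\min\{\varphi_s(i-1)+1,\ \varphi_s(i+1)\}.
\]
If $s\to t$, the right hand side is an upper bound for $\varphi_t(i)$ and $\varphi_{t^i}(i)$. Every term of $f(s^i)$ is such a $t$ or $t^i$, and the values at $j\ne i$ do not change. This proves \eqref{eq:lag}.

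Now let $s\to\rho$. If a letter of $T$ precedes a letter of $S$ in $s$, it also does so in $\rho$. By \eqref{eq:lag}, $\rho$ has at most as many such pairs as $s$. Thus $s$ and $\rho$ agree on the order of all pairs from $S\times T$. It follows that $\rho$ is cut wherever a letter of $S$ is adjacent to a letter of $T$. So every $\rho$-segment lies in a $\sigma$-segment, and the converse holds by duality.

A common factor of $\sigma$ and $\rho$ is autonomous. The last statement follows from \eqref{eq:edge} and \eqref{eq:lag}.
\end{proof}

We use this to restrict the size of a letter placed on top of a critical pair.

\begin{lem}\label{lem:cover}
Let $W$ be an order ideal of $P$ and $x$ a minimal letter of $R=P\setminus W$. Let $a,b\in W$ be a critical pair witnessed by $f$ and a word which begins with the letters of $W$. Let $Q$ be the smallest autonomous subset of $W$ containing $a$ and $b$. Then there are no letters $p,u\in Q$ which are maximal in $W$ and satisfy $p<x<u$.
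\end{lem}

\begin{proof}
Suppose that $p$ and $u$ exist. Restrict $f$ to $M_W$ using the given word. Let $z$ be the largest maximal letter of $W$ that is smaller than $x$, and let $S$ be the set of letters of $\sigma_W$ up to and including $z$. Then $p\in S$ and $u\notin S$. The letters of $W\setminus S$ are larger than $z$ and incomparable with it.

Write $\ell(w)$ for the last position of a letter of $S$ in $w$. By Proposition~\ref{prop:segments}, $Q$ lies in one segment, so $\sigma_W$ is not cut after $z$. Hence there are $s\to t$ in $L(W)$ with $\ell(t)>\ell(s)$. Choose them with $\ell(t)$ maximal.

The letter $e=t_{\ell(t)}$ is not below $z$. So it equals $z$ or is smaller than $z$ and incomparable with it. By regularity $e$ is incomparable with all of $W\setminus S$. If $\ell(t)<|W|$, Lemma~\ref{lem:rules}(2) would increase $\ell(t)$ and leave $\ell(s)$ unchanged. Thus $t$ ends with $e<x$. The word $s$ ends with a maximal letter outside $S$, which is larger than $x$.

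The numbers $m(sy,ty')$ with $y,y'\in L(R)$ are the entries of a nonzero endomorphism $g$ of $M_R$. In particular $g(\sigma_R)\neq0$. Let $T$ be the set of letters of $\sigma_R$ from $x$ on. The letters of $R\setminus T$ are smaller than $x$ and incomparable with it. Write $j(y)$ for the first position of a letter of $T$ in $y$. Consider the pairs $y\to y'$ for $g$ with
\[
y_{j(y)}=x\quad\text{and}\quad j(y')\le j(y).
\]
There is one with $y=\sigma_R$. Choose one with $j(y')$ minimal.

The first letter of $T$ in $y'$ equals $x$ or is larger than $x$ and incomparable with it. By regularity it is incomparable with all of $R\setminus T$. If $j(y')>1$, Lemma~\ref{lem:rules}(2) at position $j(y')-1$ gives a pair of the same kind with smaller $j(y')$. Hence $j(y')=1$, and so $y_1\le x\le y'_1$. Now $sy\to ty'$, where $sy$ has a descent at $|W|$ and $ty'$ has an ascent there. This contradicts Lemma~\ref{lem:rules}(1).
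\end{proof}

\section{Splitting along a pair of letters}\label{sec:split}

Let $a<b$ be incomparable and let $K\subseteq M_P$ be spanned by the words in which $b$ precedes $a$. We say that $P$ \emph{splits along} $(a,b)$ if the submodule $K$ is a direct summand.

Equivalently, there is an $f$ such that $\chi_f(w)$ is $1$ if $a$ precedes $b$ in $w$ and $0$ otherwise. Indeed, a projection with kernel $K$ has this property. Conversely, some polynomial in such an $f$ is an idempotent with the same diagonal, and by triangularity its image is a complement of $K$. By restriction, every convex subset containing $a$ and $b$ then splits along $(a,b)$ as well.

\begin{defi}
The \emph{left arm} of $(a,b)$ is the connected component of $a$ among the letters smaller than $b$ and incomparable with $b$. The \emph{right arm} is the component of $b$ among the letters larger than $a$ and incomparable with $a$.
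\end{defi}

Let $A$ be the left arm. By regularity, a letter outside $A$ that is comparable with a letter of $A$ is comparable with $b$. It follows that $A\cup\{b\}$ is convex.

\begin{thm}\label{thm:arms}
If $P$ splits along $(a,b)$, then the left arm is a ribbon with largest letter $a$ and the right arm is a ribbon with smallest letter $b$.
\end{thm}

\begin{proof}
Taking mirror images, it suffices to treat the left arm $A$. By Proposition~\ref{prop:between}, $a$ is its largest letter. We may assume $P=A\sqcup\{b\}$ and $|A|>1$. By induction on $|A|$, every proper connected convex subset of $A$ containing $a$ is a ribbon. We first exclude two situations.

\smallskip
(a) \emph{$A=\{y,z,a\}$ with $y<z$, $y\prec z$, $y\prec a$ and $z\not\prec a$.}

By \eqref{eq:edge} we have $yabz\to ybaz$. Lemma~\ref{lem:rules}(3) at position $3$ gives $yazb\to yb\cdots$. Lemma~\ref{lem:rules}(2) at position $1$ then gives $yazb\to by\cdots$, because $y\prec a$. This violates Lemma~\ref{lem:rules}(1) at position $2$.

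\smallskip
(b) \emph{$A$ has a maximal letter $x\neq a$ such that $A\setminus\{x\}$ is connected and has maximal letters $a$ and $z$ with $z<x$.}

This contradicts Lemma~\ref{lem:cover} for $W=P\setminus\{x\}$, since there $Q=W$.

\smallskip
\textbf{Case 1} $a$ covers a letter $y$ and is covered by a letter $x$. The interval of $A$ from $y$ to $x$ is not a ribbon, since its largest letter has two neighbors. So it equals $A$. If $|A|=3$, we can relabel so that $y<x$ and obtain (a). Otherwise $x$ covers a letter $z\neq a$. In the ribbon $A\setminus\{y\}$ the letter $x$ has the neighbors $z$ and $a$. Hence $z<x$ and we obtain (b).

\textbf{Case 2} $a$ is maximal or minimal. By duality we may assume that it is maximal. Set $Y=(A\setminus\{a\})\sqcup\{a\}$, so that $M_A$ is a quotient of $M_Y$. Let $f$ be a projection onto $K$. The entries $m(s,t)$ with $s$ ending in $b$ and $t$ ending in $a$ define a homomorphism $M_A\to M_Y$ once we rename $b$ as $a$. Composing with the quotient map gives $h\in\End(M_Y)$. It kills the words outside $L(A)$. By \eqref{eq:edge}, $\chi_h=1$ on all words ending in $a$.

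In an adapted relabeling of $Y$ the letter $a$ is still the largest. Let $a'$ be the element which becomes the second largest. By Theorem~\ref{thm:classes}, $\chi_h=1$ on all words in which $a'$ precedes $a$. So all these words lie in $L(A)$. Consequently $y\preceq a'$ for every $y\prec a$.

If $a'\prec a$, then $a'$ is the only letter covered by $a$. Hence $A\setminus\{a\}$ is connected, and $h$ shows that $Y$ splits along $(a',a)$. By induction $A\setminus\{a\}$ is a ribbon with largest letter $a'$. Thus $A$ is a ribbon.

Otherwise let $y$ be covered by $a$ and let $I$ be the interval of $A$ from $y$ to $a'$. The set $I\cup\{a\}$ is connected and convex. If it were a ribbon, $I$ would be a chain whose letters decrease from $y$ to $a'$. This would persist in every relabeling of $Y$, against the choice of $a'$. So $A=I\cup\{a\}$, and $A\setminus\{a'\}$ is a ribbon with least element $y$. Therefore $I\setminus\{a'\}$ is a chain. Its top $z$ is covered by $a'$, whence $z<a'$ by the choice of $a'$. If $z=y$ we obtain (a). If not, we obtain (b) with $x=a'$.
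\end{proof}

This gives a necessary condition for decomposability which holds for all intervals.

\begin{cor}
Let $P$ be adapted and $M_P$ decomposable. Then the left arm of the smallest critical pair and the right arm of the largest critical pair are ribbons.
\end{cor}

\begin{proof}
Let $f$ and $w$ witness the smallest critical pair $(a,b)$, and let $A$ be its left arm. Remove the letters of $A$ from $w$ and replace $b$ by any linear extension of $A\cup\{b\}$. The result lies in $L(P)$. All other critical pairs consist of letters $\ge b$ and keep their order. By \eqref{eq:depend}, a linear combination of the restriction of $f$ and the identity shows that $A\cup\{b\}$ splits along $(a,b)$. Now apply Theorem~\ref{thm:arms} and take mirror images.
\end{proof}

We turn to the construction of splittings. An endomorphism \emph{moves a letter right} if, whenever $s\to t$, its position in $t$ is at least its position in $s$. \emph{Moving left} is defined likewise. The module of a disjoint union of two ribbons is well known to split, being projective \cite{KT}. We need a splitting which moves the letters in prescribed directions.

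\begin{lem}\label{lem:monotone}
Let $A$ be a ribbon with largest letter $a$ and let $b>a$. Then $M_{A\sqcup\{b\}}$ has an idempotent endomorphism with kernel $K$ that moves all letters of $A$ right and $b$ left.
\end{lem}

\begin{proof}
Let $\tau$ be the endomorphism of $M_{\{a\}\sqcup\{b\}}$ sending both words to $ba$. If $|A|=1$, take $1-\tau$. Now let $|A|>1$, $A'=A\setminus\{a\}$, and let $a'$ be the largest letter of $A'$. If $e$ has the required properties, so has $1-e^*$ for the opposite poset. Hence we may assume $a\prec a'$.

Set $X=M_{A'\sqcup\{a\}\sqcup\{b\}}$ and extend $\tau$ to $X$. Let $e'$ be the idempotent given by induction for $A'\sqcup\{a\}$, extended to $X$. Then $r=1-e'$ projects $X$ onto $M_{A\sqcup\{b\}}$. It moves $A'$ right and keeps $b$ in place. Consider $p=\tau r\tau$ on a word $s\in L(A\sqcup\{b\})$.

If $b$ precedes $a$ in $s$, then $p(s)=s$. Otherwise let $i$ be the position of $a$ in $s$. In a term $t$ of $r\tau(s)$, the letter $b$ is at position $i$ and $a$ is at some position $j$. The letter $a'$ comes after position $j$. It also comes after position $i$, since it did so in $s$. In $\tau(t)$ the letter $b$ is at $\min\{i,j\}$ and $a$ is at $\max\{i,j\}$. So $\tau(t)$ is a word of $K$, in which $a$ has moved right and $b$ left.

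Thus $p$ restricts to a projection of $M_{A\sqcup\{b\}}$ onto $K$, and we take $1-p$.
\end{proof}

\begin{thm}\label{thm:halves}
Let $P$ be a regular poset on $\{1,\dots,n\}$ in which $a$ and $b=a+1$ are incomparable. If the subposets $A=\{1,\dots,a\}$ and $B=\{b,\dots,n\}$ are ribbons, then $P$ splits along $(a,b)$.
\end{thm}

\begin{proof}
By regularity, a letter of $B$ above $a$ is above $b$, and a letter of $B$ below $a$ is below $b$. Since $b$ is an end of the ribbon $B$, at most one of these occurs. By duality we may assume that no letter of $B$ is below $a$.

Set $A'=A\setminus\{a\}$. We first construct $h\in\End(M_{A\sqcup B})$ such that
\begin{enumerate}
\item $h$ kills the words in which $b$ precedes $a$, and $\chi_h=1$ on all other words,
\item $h$ moves $A'$ right and $B$ left.
\end{enumerate}
Let $X=M_{A'\sqcup\{a\}\sqcup B}$. The mirror image of Lemma~\ref{lem:monotone} yields an idempotent $e\in\End(X)$ which moves $B$ left and keeps $A'$ in place. Its kernel $K$ is spanned by the words with $b$ before $a$. If $A'$ is empty, take $h=e$. Otherwise the lemma also yields an idempotent $e'$ which moves $A'$ right and keeps $B$ in place. Its kernel $K'$ is spanned by the words with $a$ before $a-1$.

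If $a\prec a-1$, then $M_{A\sqcup B}=K'$ and we take $h=(1-e')e$. If $a-1\prec a$, then $M_{A\sqcup B}=X/K'$. The space $K+K'$ contains the images of $1-e$ and $1-e'$, so it is stable under $e$ and $e'$. On it $ee'$ is triangular with zero diagonal. Hence a power of $ee'$ kills $K+K'$, and this power induces the required $h$.

Now $M_P=U/N$. Here $U\subseteq M_{A\sqcup B}$ is spanned by the words satisfying all relations $q\prec p$ of $P$ with $p\in A$ and $q\in B$. The submodule $N$ is spanned by those words of $U$ which violate a relation $p\prec q$ with $p\in A$ and $q\in B$.

Let $p\neq a$. By (2), if $q$ precedes $p$ in a word $s$, then it does so in all terms of $h(s)$. As no letter of $B$ is below $a$, this shows $h(U)\subseteq U$. It also shows $h(s)\in N$ if a word $s$ of $U$ violates a relation $p\prec q$ with $p\ne a$. If $s$ violates a relation $a\prec q$, then $b\prec q$, so $b$ precedes $a$ and $h(s)=0$. Therefore $h$ induces an endomorphism of $M_P$, and by (1) it has the desired diagonal.
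\end{proof}

\section{The decomposition of series-parallel intervals}\label{sec:decomposition}

Let $\mathcal S$ be the class of regular posets that can be built by disjoint unions and ordinal sums from connected posets with indecomposable module. We call the latter \emph{atoms}. Single letters and ribbons are atoms. The posets of the indecomposable modules in \cite{BBSSZ,Koe,Sea} belong to $\mathcal S$, because a decomposition of the module of a component would extend.

\begin{defi}
A \emph{ribbon pair} of $P$ is an autonomous subset $A\sqcup B$, with $A$ and $B$ ribbons, whose letters are consecutive in some relabeling of $P$.
\end{defi}

By regularity we may assume that all letters of $A$ are smaller than those of $B$. Let $a$ be the largest letter of $A$ and $b$ the smallest letter of $B$. Let $P'$ and $P''$ be obtained from $P$ by adding the relation $a\prec b$ or $b\prec a$, respectively. We call them the two \emph{gluings} of the pair. Theorem~\ref{thm:halves} and extension give
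\begin{equation}\label{eq:glue}
M_P\cong M_{P'}\oplus M_{P''}.
\end{equation}
In the relabeling from the definition, $a$ and $b$ are consecutive. So $L(P')$ and $L(P'')$ are intersections of intervals, and both gluings are regular.

Our aim is to show that within $\mathcal S$ nothing else decomposes. Call an autonomous set $Q$ \emph{solid} if every outside letter incomparable with $Q$ is smaller than all of $Q$ or larger than all of $Q$. By regularity, connected autonomous sets are solid.

\begin{lem}\label{lem:gather}
Let $P$ be adapted and let $Q$ be a solid set containing a critical pair. Then this pair is witnessed by a word having $Q$ as a factor.
\end{lem}

\begin{proof}
Take a witnessing word and its shortest factor containing $Q$. The other letters of this factor are incomparable with $Q$. Let $D$ consist of those smaller than $Q$ and $D'$ of those larger than $Q$. By regularity there are no relations between $D$ and $D'$. Move the subword on $D$ to one end of the factor, and do the same for $D'$.

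At most one pair of consecutive letters has one member in $D$ and the other in $Q$. We choose the end for $D$ so that the order of this pair is kept, and likewise for $D'$. Then the descent class does not change, and the new word is a witness by \eqref{eq:depend}.
\end{proof}

\begin{lem}\label{lem:consecutive}
Let $Q$ be solid. Suppose that there are no $p,u\in Q$ and $x\notin Q$ with $p<x<u$ such that $x$ covers both $p$ and $u$ or is covered by both. Then the letters of $Q$ are consecutive in some relabeling.
\end{lem}

\begin{proof}
We have to show that $Q$ is convex for $\vartriangleleft$. Otherwise there is a sequence $p<y_1<\dots<y_r<u$ with $r\ge1$, $p,u\in Q$ and $y_j\notin Q$ in which neighbors are close. As $Q$ is solid, each $y_j$ lies above $Q$ or below $Q$. A letter above $Q$ is not close to one below $Q$. So by duality we may assume that all $y_j$ lie above $Q$. Then $y_1$ covers $p$ and $y_r$ covers $u$. Hence $u$ is maximal in $Q$, and $y_1$ covers $u$ as well since $Q$ is autonomous. This was excluded.
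\end{proof}

\begin{thm}\label{thm:sp}
Let $P\in\mathcal S$. Then $M_P$ is indecomposable if and only if $P$ has no ribbon pair. Applying \eqref{eq:glue} until no ribbon pair is left decomposes $M_P$ into indecomposable interval modules.
\end{thm}

\begin{proof}
The construction of $P$ gives a nested family of autonomous subsets, which we call \emph{parts}. Each part is an atom, the ordinal sum of two parts, or a disconnected set whose components are parts.

Let $M_P$ be decomposable. We may assume that $P$ is adapted. Choose a minimal part containing a critical pair $(a,b)$. It is not an atom, since by Lemma~\ref{lem:gather} and restriction its module is decomposable. It is not an ordinal sum, since $a$ and $b$ are incomparable. So it is disconnected, and $a$ and $b$ lie in different components $A$ and $B$, neither of which contains a critical pair.

As $a$ and $b$ are consecutive, regularity shows that $a$ is the largest letter of $A$, that $b$ is the smallest letter of $B$, and that $Q=A\sqcup B$ is solid. Thus $(a,b)$ is the only critical pair in $Q$. By Lemma~\ref{lem:gather} and \eqref{eq:depend}, $Q$ splits along $(a,b)$. Its arms are $A$ and $B$, so these are ribbons by Theorem~\ref{thm:arms}.

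Suppose that a letter $x\notin Q$ covers $p,u\in Q$ with $p<x<u$. The smallest part containing $Q$ and $x$ is an ordinal sum $W\oplus R$ with $Q\subseteq W$ and $x\in R$. Because of the covering relations, $p$ and $u$ are maximal in $W$ and $x$ is minimal in $R$. By Lemma~\ref{lem:gather} and restriction, $(a,b)$ is critical for $W\oplus R$. Every autonomous subset of $W$ containing $a$ and $b$ contains $Q$, as $A$ and $B$ are connected. This contradicts Lemma~\ref{lem:cover}. By duality no such $x$ is covered by $p$ and $u$ either. Hence $Q$ is a ribbon pair by Lemma~\ref{lem:consecutive}. Together with \eqref{eq:glue} this proves the first statement.

It remains to see that gluing a ribbon pair $A\sqcup B$ does not leave $\mathcal S$. The pair $(a,b)$ of its ends is critical by \eqref{eq:glue}. As above, the smallest part containing $a$ and $b$ is therefore disconnected, with $a$ and $b$ in different components. Since $A\sqcup B$ and this part are autonomous, these components are $A$ and $B$. Gluing replaces them by a single ribbon, which is an atom. The process terminates because the dimension decreases.
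\end{proof}

An interval $[\sigma,\rho]$ is \emph{separable} if $\sigma^{-1}\rho$ avoids the patterns $2413$ and $3142$. Equivalently, its poset is built from single letters by disjoint unions and ordinal sums \cite{BBL}.

\begin{cor}
The module of a separable interval is a direct sum of indecomposable interval modules. It is indecomposable if and only if its poset has no ribbon pair.
\end{cor}

\begin{exa}
The decomposable skew module at the end of \cite{Koe} belongs to an antichain of two letters, the smallest ribbon pair.

For a larger example let $A$ be the ribbon with $2\prec1$ and $2\prec4$, and set
\[
P_x=(A\sqcup\{5\})\oplus\{x\},\qquad x\in\{3,6\}.
\]
Both posets are regular and have eight linear extensions. In $P_6$ the set $A\sqcup\{5\}$ is a ribbon pair, and the summands have dimensions $3$ and $5$. In $P_3$ the letter $3$ covers $1$ and $4$, so it stays between them in every relabeling. There is no ribbon pair, and $M_{P_3}$ is indecomposable.
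\end{exa}

\begin{exa}\label{exa:prime}
Theorem~\ref{thm:sp} does not extend to all regular posets. The following two posets are connected and have no proper autonomous subset with more than one letter. So they have no ribbon pair.

For the interval $[1234,2413]$, the vector
\[
1234-2134-1243+2143-2413
\]
is killed by all $\pi_i$. It spans a complement of the submodule spanned by the other four words.

For $[214356,542361]$ the covering relations are
\[
2\prec1,\quad 2\prec3,\quad 4\prec3,\quad 5\prec6,\quad 3\prec6 .
\]
The subposets $\{1,2,3,4\}$ and $\{5,6\}$ are ribbons. By Theorem~\ref{thm:halves} the module is the direct sum of the modules of $[214356,452361]$ and $[215436,542361]$. Each of these is a proper quotient of the module of a ribbon. So both are indecomposable, and neither is projective. A criterion valid for all intervals has to account for such splittings, and we leave this problem open.
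\end{exa}

\end{document}
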